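\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{A Simpler Approximation Algorithm\\ for the Joint Replenishment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Joint Replenishment Problem (JRP), orders of several retailers are grouped
into shipments so as to minimize shipping plus waiting costs. For general waiting
costs, Bienkowski, Byrka, Chrobak, Je\.z and Sgall obtained the approximation ratio
$1.791$. They combine three LP-rounding algorithms with numerically optimized
parameters, and one of the three calls a $1.574$-approximation for JRP with deadlines.

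We give a short, self-contained proof of their theorem, with the better ratio
$30/17<1.765$. The algorithm draws the warehouse shipments from one of two random
grids and lets each retailer respond optimally. The analysis bounds a retailer's
shipping and waiting costs together, by covering the gaps of the grid with intervals.
\end{abstract}

\section{Introduction}

The Joint Replenishment Problem (JRP) asks when to send goods from a supplier, by way
of a warehouse, to retailers whose orders arrive over time. Every shipment has a joint
cost, plus a separate cost for each retailer that takes part. Postponing orders allows
them to share these costs, but each order then pays for its wait.

Levi, Roundy and Shmoys~\cite{LRS} gave a $2$-approximation, and a simple combinatorial
algorithm with the same ratio is due to Gayon \emph{et al.}~\cite{GMRS}.
Levi \emph{et al.}~\cite{LRSS} reached $1.8$ by combining two LP-rounding algorithms.
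For JRP-D, where deadlines replace waiting costs, Nonner and Souza~\cite{NS} obtained
$5/3$, and Bienkowski \emph{et al.}~\cite{JRPD} obtained $1.574$.

The main theorem of Bienkowski, Byrka, Chrobak, Je\.z and Sgall~\cite{BBCJS} is a
$1.791$-approximation for general JRP. (Their paper also has online results, which we
do not consider.) The proof imports both algorithms of~\cite{LRSS} and refines the
analysis of one of them through its ``shipping pace''. It then adds a third algorithm,
which randomly scales the LP solution and applies the JRP-D algorithm of~\cite{JRPD}.
The scaling density and the mixture are tuned numerically. Later work~\cite{SSGS,DL}
still quotes $1.791$ as the best ratio, and we know of no simpler proof of it.

\runin{Our contributions.}
We prove the ratio $30/17\approx1.7647$ without using any earlier rounding result.
There is one rounding procedure, applied to one of two random grids. Shipping paces,
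scaling, the reduction to JRP-D and the numerical optimization are all unnecessary.

Two ingredients make this possible. First, we put a \emph{price} on each interval
containing one unit of a retailer's fractional shipments. This turns the retailer's
whole cost, waiting included, into the cost of a covering problem. Second, we perturb
the points of a grid independently. A cover can then be built by a walk with
independent, identically distributed steps, whose expected price is easy to compute.

Several ideas are borrowed. The virtual time axis, the randomly shifted unit grid and
the plan of mixing a sparse grid with a dense one come from~\cite{LRSS}. So does the
bound in Lemma~\ref{lem:unit}, which we reprove using prices. Spacing the shipments
irregularly, and measuring a retailer's progress as one minus the distance back to the
last shipment, comes from the work on deadlines~\cite{NS,JRPD}. The starting point of
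our walk is the classical one for a stationary renewal process~\cite[Ch.~XI]{Feller}.

\section{Preliminaries}

An instance specifies a joint cost $C\ge0$, a cost $c_\rho\ge0$ for each retailer
$\rho$, and a finite nonempty set $\Pi_\rho$ of orders of $\rho$. An order $\pi$ has an
arrival time $a_\pi$ and a waiting cost $h_\pi(t)\in[0,\infty]$, non-decreasing for
$t\ge a_\pi$. A shipment to a set $S$ of retailers costs $C+\sum_{\rho\in S}c_\rho$.
An order $\pi\in\Pi_\rho$ is served by the first shipment to $\rho$ at a time
$t\ge a_\pi$, and it pays $h_\pi(t)$. We seek a schedule of shipments that serves all
orders at minimum total cost.

Let $t_1<\dots<t_n$ be the arrival times. Moving a shipment back to the most recent
arrival time does no harm, so only these times need to be considered.

As in~\cite{BBCJS}, the algorithm is randomized and we bound its expected cost. A note
after Theorem~\ref{thm:main} turns this into a guarantee on every output.

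\section{An Upper Bound of 1.765 for Offline JRP}

\runin{Linear program.}
We use the standard relaxation. For $t\in\{t_1,\dots,t_n\}$, the variables $x_t$,
$x_{\rho,t}$ and $y_{\pi,t}$ indicate that there is a shipment at time $t$, that it
includes $\rho$, and that it serves $\pi$. We omit $y_{\pi,t}$ if $t<a_\pi$ or
$h_\pi(t)=\infty$.
\begin{align*}
\text{minimize}\quad & C\sum_t x_t+\sum_\rho L_\rho,
 \qquad\text{where}\quad
 L_\rho=c_\rho\sum_t x_{\rho,t}+\sum_{\pi\in\Pi_\rho}\sum_t h_\pi(t)\,y_{\pi,t},\\
\text{subject to}\quad & 0\le y_{\pi,t}\le x_{\rho,t},\qquad
 0\le x_{\rho,t}\le x_t\le1,\qquad \sum_t y_{\pi,t}=1
 \qquad(\pi\in\Pi_\rho).
\end{align*}
Fix an optimal solution. Its value $\LP$ is at most the cost of an optimal schedule.

Let $X_j=x_{t_1}+\dots+x_{t_j}$, with $X_0=0$, and let $X=X_n$. A \emph{position}
$u\in(X_{j-1},X_j]$ stands for the time $\tau(u)=t_j$. An order $\pi$ arriving at
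$t_j$ is placed at $u_\pi=X_{j-1}$. Thus $\tau(u)\ge a_\pi$ whenever $u_\pi<u\le X$.

\runin{Algorithm \Round.}
A \emph{grid} is a set $W\subset\mathbb R$, unbounded in both directions, with finitely
many points in each bounded interval. Given a grid $W$, the algorithm has two steps.
\begin{enumerate}
\item Declare the times $\tau(w)$, for $w\in W\cap(0,X]$, to be \emph{open}.
\item For each retailer $\rho$, ship to $\rho$ at a subset of the open times that
minimizes the sum of its own shipping and waiting costs. Call this minimum $K_\rho(W)$.
\end{enumerate}
Step~2 is the usual lot-sizing computation~\cite{WW}. It finds a shortest path from
$-\infty$ through open times, ending at or after the last arrival of $\rho$, where an
arc $t\to t'$ costs $c_\rho+\sum_{\pi\in\Pi_\rho:\,t<a_\pi\le t'}h_\pi(t')$.
The resulting schedule costs at most
\begin{equation}\label{eq:cost}
 C\cdot|W\cap(0,X]|+\sum_\rho K_\rho(W).
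\end{equation}

\runin{High-level idea.}
We compare the two terms of~\eqref{eq:cost} with the two terms of
$\LP=CX+\sum_\rho L_\rho$. A shifted unit grid loses the factors $(1,2)$, and a denser,
perturbed grid loses $(3,\frac{18}{13})$. A mixture of the two gives
$(\frac{30}{17},\frac{30}{17})$. Both bounds on $K_\rho$ come from the covering problem
defined next. Until the grids are combined, we fix a retailer $\rho$.

\runin{Windows and prices.}
Let $M(u)$ be the amount shipped fractionally to $\rho$ up to position $u$. Precisely,
$M$ is continuous, $M(0)=0$, and $M$ has slope $x_{\rho,t_j}/x_{t_j}$ on each nonempty
interval $(X_{j-1},X_j]$ and slope $1$ outside $[0,X]$. So $M$ is non-decreasing and
$1$-Lipschitz, and it maps onto $\mathbb R$. Let $e(z)=\min\{u:M(u)\ge z\}$. Then
\begin{equation}\label{eq:stretch}
 M(e(z))=z\qquad\text{and}\qquad e(z')-e(z)\ge z'-z\quad\text{for }z'\ge z.
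\end{equation}
For $z\in\mathbb R$, define the \emph{window}
\[
 I_z=\{u: z-1\le M(u)<z\}=[\,e(z-1),\,e(z)\,).
\]
If $0<z\le M(X)$, then $e(z)\in(0,X]$. The \emph{price} of such a window is the cost of
serving all its orders at its right end:
\[
 P(z)=c_\rho+\sum_{\pi\in\Pi_\rho:\;u_\pi\in I_z}h_\pi\bigl(\tau(e(z))\bigr).
\]
For all other $z$, let $P(z)=0$. A \emph{gap} of $W$ is an interval $[w,w')$ between
consecutive points of $W$. A countable set $Z\subset\mathbb R$ \emph{covers} $W$ if every
gap that meets $[0,\infty)$ lies inside a single window $I_z$ with $z\in Z$.

\begin{lemma}\label{lem:price}
{\rm(a)} $\int_{\mathbb R}P(z)\dd z\le L_\rho$.\quad
{\rm(b)} If $Z$ covers $W$, then $K_\rho(W)\le\sum_{z\in Z}P(z)$.
\end{lemma}

\begin{proof}
An order $\pi$ has $u_\pi\in I_z$ exactly when $z\in(M(u_\pi),M(u_\pi)+1]$. This range
lies in $(0,M(X)]$, because $\sum_{t\ge a_\pi}x_{\rho,t}\ge1$.

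(a) The term $c_\rho$ contributes $c_\rho M(X)=c_\rho\sum_t x_{\rho,t}$ to the integral.
An order $\pi$ contributes $\int_{M(u_\pi)}^{M(u_\pi)+1}h_\pi(\tau(e(z)))\dd z$. We have
$\tau(e(z))=t_j$ on the interval $(M(X_{j-1}),M(X_j)]$, whose length is $x_{\rho,t_j}$.
Hence this contribution is the cost of assigning one unit of $\pi$ to the earliest times
$t\ge a_\pi$, subject to the capacities $x_{\rho,t}$. Since $h_\pi$ is non-decreasing and
$y_{\pi,t}\le x_{\rho,t}$, it is at most $\sum_t h_\pi(t)y_{\pi,t}$.

(b) For each order $\pi$, take $z\in Z$ whose window contains the gap $[w,w')\ni u_\pi$.
Ship to $\rho$ at time $\tau(v)$, where $v$ is the last point of $W$ at or before $e(z)$.
As $u_\pi<w'\le v\le e(z)\le X$, this time is open and $\pi$ pays at most
$h_\pi(\tau(e(z)))$. All orders that use the same $z$ share one shipment, so $P(z)$ pays
for that shipment and for their waiting.
\end{proof}

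\runin{The unit grid.}
Let $W_1=\varphi+\mathbb Z$, with $\varphi$ uniform in $[0,1)$. Then
$\E\,|W_1\cap(0,X]|=X$.

\begin{lemma}\label{lem:unit}
$\E\,K_\rho(W_1)\le2L_\rho$.
\end{lemma}

\begin{proof}
Let $f(w)=\frac12+\int_w^{w+1}M(s)\dd s$. This function is non-decreasing, with
continuous derivative $f'(w)=M(w+1)-M(w)\le1$. Since $M$ is non-decreasing and
$1$-Lipschitz, each $u\in[w,w+1)$ satisfies
\[
 -\frac12\le-\frac{(w+1-u)^2}{2}\le\int_w^{w+1}\bigl(M(u)-M(s)\bigr)\dd s
 \le\frac{(u-w)^2}{2}<\frac12 .
\]
In other words, $[w,w+1)\subseteq I_{f(w)}$.

Start with $Z=\psi+\mathbb Z$, where $\psi$ is uniform in $[0,1)$ and independent of
$\varphi$. These windows partition the line, and their expected total price is $\int P$.
A gap $[w,w+1)$ lies inside one of them unless $(M(w),M(w+1)]$ meets $\psi+\mathbb Z$,
which has probability $f'(w)$. In that event, add $f(w)$ to $Z$. Now $Z$ covers $W_1$,
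and the added windows have expected total price at most
\[
 \E\sum_{w\in W_1}f'(w)P(f(w))=\int_{\mathbb R}f'(w)P(f(w))\dd w=\int_{\mathbb R}P(z)\dd z .
\]
Lemma~\ref{lem:price} completes the proof.
\end{proof}

\runin{The perturbed grid.}
Call the intervals $[\frac i3-\frac16,\frac i3]$, for $i\in\mathbb Z$, \emph{slots}.
The slots and the \emph{spaces} between them all have length $\frac16$. The grid $W_2$
consists of one uniformly random point from each slot, chosen independently. Slots fill
at most half of $(0,X]$, so $\E\,|W_2\cap(0,X]|\le3X$.

We will cover $W_2$ from left to right. Let $v(z)$ be the last point of $W_2$ at or
before $e(z)$, and let
\[
 Y(z)=1-\bigl(e(z)-v(z)\bigr).
\]
After taking the window $I_z$, we may advance $z$ by as much as $Y(z)$ without skipping
a gap. The next lemma shortens this step so that its distribution is the same for all $z$.
Let
\[
 \sigma=\tfrac12+\tfrac13\sqrt U,\quad\text{with $U$ uniform in $[0,1]$},
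 \qquad\text{so that}\quad \E\,\sigma=\tfrac12+\tfrac29=\tfrac{13}{18}.
\]

\begin{lemma}\label{lem:step}
For each $z$ there is a random variable $\sigma(z)\le Y(z)$, distributed as $\sigma$,
that depends only on the points of the slots that begin in $(e(z)-\frac12,\,e(z)]$.
\end{lemma}

\begin{proof}
The interval $(e(z)-\frac12,e(z)]$ has length $\frac13+\frac16$, so it contains a whole
slot. Hence $Y(z)\in(\frac12,1]$, and $Y(z)$ depends only on the slots that begin in this
interval. Its distribution function $G_z$ is continuous, because the grid points have
continuous distributions. We claim that
\begin{equation}\label{eq:tail}
 G_z(r)\le\bigl(3r-\tfrac32\bigr)^2\qquad\text{for }r\in[\tfrac12,1].
\end{equation}
Indeed, $G_z(r)$ is the probability that $W_2$ misses $J=(e(z)-(1-r),\,e(z)]$. This is
$0$ if $J$ contains a whole slot. Otherwise $J$ meets at most one space, so it lies
within two consecutive slots and the space between them. Its overlaps with these slots
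have lengths $p,q\le\frac16$ with $p+q\ge(1-r)-\frac16$. By independence and the AM--GM
inequality,
\[
 G_z(r)=(1-6p)(1-6q)\le\bigl(1-3(p+q)\bigr)^2\le\bigl(3r-\tfrac32\bigr)^2 .
\]
Now set $\sigma(z)=\frac12+\frac13\sqrt{G_z(Y(z))}$. As $G_z$ is continuous, $G_z(Y(z))$
is uniform in $[0,1]$. By~\eqref{eq:tail}, $\sigma(z)\le Y(z)$.
\end{proof}

\begin{lemma}\label{lem:perturbed}
$\E\,K_\rho(W_2)\le\frac{18}{13}L_\rho$.
\end{lemma}

\begin{proof}
Independently of $W_2$, draw $\xi$ with density $\frac{18}{13}\Pr[\sigma>s]$ for
$s\ge0$. This is a probability density because $\E\,\sigma=\frac{13}{18}$, and we have
$\xi\le\frac56$. Define
\[
 z_0=\xi-1,\qquad z_{k+1}=z_k+\sigma(z_k),\qquad Z=\{z_0,z_1,\dots\}.
\]

\emph{The set $Z$ covers $W_2$.} Write $v_k=v(z_k)$. Since $M$ is $1$-Lipschitz,
\[
 M(v_k)\ge z_k-\bigl(e(z_k)-v_k\bigr)=z_k+Y(z_k)-1\ge z_{k+1}-1 .
\]
Together with $v_{k+1}\le e(z_{k+1})$, this gives $[v_k,v_{k+1})\subseteq I_{z_{k+1}}$.
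The grid points $v_k$ are non-decreasing and tend to infinity, and
$v_0\le e(z_0)<0$. So every gap that meets $[0,\infty)$ lies in some $[v_k,v_{k+1})$.

\emph{The steps are independent.} Each step is at least $\frac12$, so
by~\eqref{eq:stretch} the intervals $(e(z_k)-\frac12,e(z_k)]$ are pairwise disjoint.
Reveal the point of a slot only when the walk needs it. By Lemma~\ref{lem:step}, the step
$\sigma(z_k)$ reads only slots that no earlier step has read. Conditioned on $\xi$ and on
everything revealed earlier, which determines $z_k$, it is therefore distributed as
$\sigma$. Thus the steps are independent copies of $\sigma$, and are independent of $\xi$.

\emph{The price of $Z$.} Let $D_k$ be the sum of the first $k$ steps, so that
$z_k=\xi+D_k-1$. Conditioning on $D_k$ shows that $\xi+D_k$ has density
\[
 s\;\mapsto\;\tfrac{18}{13}\Pr[\,D_k\le s<D_{k+1}\,].
\]
For a fixed $s$, these events are disjoint for different $k$. So the densities of
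$z_0,z_1,\dots$ sum to at most $\frac{18}{13}$ at every point, and
$\E\sum_kP(z_k)\le\frac{18}{13}\int P$. Lemma~\ref{lem:price} completes the proof.
\end{proof}

\runin{Combining the two grids.}
Run \Round{} on $W_1$ with probability $\frac{21}{34}$ and on $W_2$ with probability
$\frac{13}{34}$. Both grids have a cover for every retailer, so all orders are served,
as in the proof of Lemma~\ref{lem:price}(b). By~\eqref{eq:cost} and
Lemmas~\ref{lem:unit} and~\ref{lem:perturbed}, the expected cost is at most
\[
 \Bigl(\frac{21}{34}\cdot1+\frac{13}{34}\cdot3\Bigr)CX
 +\Bigl(\frac{21}{34}\cdot2+\frac{13}{34}\cdot\frac{18}{13}\Bigr)\sum_\rho L_\rho
 =\frac{30}{17}\,\LP .
\]
Windows and walks appear only in the analysis. The algorithm solves the linear program,
samples $O(n)$ grid points (as $X\le n$), and finds one shortest path per retailer. This
proves the following.

\begin{theorem}\label{thm:main}
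JRP with arbitrary non-decreasing waiting costs admits a randomized polynomial-time
algorithm whose expected cost is at most $\frac{30}{17}\LP$. In particular, its
approximation ratio is below $1.765$, and hence below $1.791$.
\end{theorem}

\noindent\emph{Side note.}
By Markov's inequality, one run costs more than $1.791\cdot\LP$ with probability at most
$\frac{30}{17}/1.791<0.99$. Repeating until the cost is at most $1.791\cdot\LP$ takes fewer
than $100$ runs in expectation, and the output is then always a $1.791$-approximation.

\section{Final Comments}

Theorem~\ref{thm:main} bounds the integrality gap of the standard linear program by
$30/17$. The lower bound of $1.245$ from~\cite{JRPD} leaves considerable room. Our grid
$W_2$ was chosen to keep the proof short: its gaps are at most $\frac12$, so different
steps of the walk never read the same slot. An analysis that tolerates dependent steps
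might allow sparser grids and a better ratio. We do not know whether general waiting
costs admit the ratio $1.574$ known for deadlines.

\end{document}
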